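\documentclass[a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{res}[thm]{Result}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{df}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\pp}{\mathcal P}
\newcommand{\ma}{\mathcal A}
\newcommand{\mb}{\mathcal B}
\newcommand{\mc}{\mathcal C}
\newcommand{\me}{\mathcal E}
\newcommand{\mh}{\mathcal H}
\newcommand{\ml}{\mathcal L}
\newcommand{\mn}{\mathcal N}
\newcommand{\mq}{\mathcal Q}
\DeclareMathOperator{\Tr}{Tr}

\title{Invariant association schemes on anisotropic points of polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

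\begin{abstract}
We classify the association schemes on the anisotropic points of an elliptic or hyperbolic quadric in $\mathrm{PG}(n,q)$ whose relations are preserved by all isometries. Apart from the trivial scheme and some explicit imprimitive variants, they arise by gluing a scheme on one secant line to an independently chosen scheme on one passant line. We give the eigenvalues and multiplicities of every gluing. The 5-class scheme of Adriaensen and De Boeck is the coarsest one.

For Hermitian varieties we prove a similar reduction to a single line. When $q$ is an odd prime, we obtain complete lists of at most six invariant schemes for Hermitian varieties, and of at most four for each type of anisotropic points of a parabolic quadric.
\end{abstract}

\section{Introduction}

The anisotropic points of a finite classical polar space carry two familiar kinds of association schemes. The orbitals of a classical group give schemes whose number of classes grows with $q$ \cite{BHS,BSHW}. Sorting pairs of points by the kind of line they span gives schemes with few classes \cite[\S 12]{BCN}, \cite[\S 3.1]{BVM}. The last missing family of the second kind was supplied by Adriaensen and De Boeck \cite{ADB}. Their main theorem constructs a 5-class scheme for the elliptic and hyperbolic quadrics in odd characteristic and determines its eigenvalues.

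All these schemes are \emph{invariant}: each relation is preserved by every isometry. In this paper we ask for all invariant schemes.

For elliptic and hyperbolic quadrics, we answer this for every dimension and every field. An invariant refinement of the scheme of \cite{ADB} is an association scheme if and only if it induces one on a secant line and on a passant line. The two line schemes can be chosen independently, and they determine the eigenvalues (Theorem~\ref{Thm:Glue}). The coarsest choice recovers the main theorem of \cite{ADB}, with a different proof. We then show that, up to an explicit list of variants, there are no other invariant schemes (Theorem~\ref{Thm:Main}).

For Hermitian varieties, the non-trivial invariant schemes correspond to the invariant schemes on one secant line (Theorem~\ref{Thm:Herm}). If $q$ is an odd prime we determine these completely, together with the invariant schemes for parabolic quadrics (Theorem~\ref{Thm:Prime}). We do not obtain explicit lists for these last two families when $q$ is not prime.

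\paragraph{Overview.} Section~\ref{Sec:Prel} collects standard facts, and Section~\ref{Sec:Known} discusses earlier work. Section~\ref{Sec:Quad} treats elliptic and hyperbolic quadrics, Section~\ref{Sec:Herm} Hermitian varieties, and Section~\ref{Sec:Prime} fields of prime order.

\section{Preliminaries}\label{Sec:Prel}

We write $[S]$ for $1$ if the statement $S$ holds and $0$ otherwise. For odd $q$, the quadratic character of $\FF_q$ is denoted by $\eta$, with $\eta(0)=0$.

\subsection{Quadrics and Hermitian varieties}

A quadratic form $\kappa$ has polar form $B(x,y)=\kappa(x+y)-\kappa(x)-\kappa(y)$. For a Hermitian form $B$ over $\FF_{q^2}$ we put $\kappa(x)=B(x,x)$. In both cases $B$ is assumed non-degenerate. In even vector dimension a quadratic form is determined up to isometry by its \emph{sign}, which is $+1$ if it is hyperbolic and $-1$ if it is elliptic. Signs multiply under orthogonal sums. Secant lines of a quadric have sign $+1$ and passant lines have sign $-1$.

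\begin{res}[Witt, see \cite{Taylor}]
Every isometry between two subspaces extends to an isometry of the whole space.
\end{res}

\begin{res}[see {\cite[Chapter 6]{LN}} and \cite{Taylor}]\label{Res:Count}
For $a\in\FF_q$, the number of vectors with $\kappa(x)=a$ is
\[ \frac{w(w-1)}q+w[a=0], \]
where $w=\eps q^k$ for a quadratic form of sign $\eps$ on $\FF_q^{2k}$, and $w=(-q)^k$ for a Hermitian form on $\FF_{q^2}^k$. For a quadratic form on $\FF_q^{2k+1}$ with $q$ odd, the number is $q^{2k}\pm q^k\eta(a)$, with a sign independent of $a$.
\end{res}

\subsection{Association schemes}

As in \cite{ADB}, schemes are symmetric. We refer to \cite[\S 2]{BCN} for the following facts. A partition $\ma$ of $\pp\times\pp$ into symmetric relations, one of which is the identity $R_0$, is a scheme if the span $\RR[\ma]$ of its adjacency matrices $A_i$ is closed under multiplication. It is \emph{trivial} if it has only one other relation. Each level set of a matrix in $\RR[\ma]$ is a union of relations.

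The \emph{characters} of $\ma$ are the unital algebra homomorphisms $\RR[\ma]\to\RR$. They are the rows $A_i\mapsto p_i(j)$ of the matrix of eigenvalues. They are linearly independent, and the trace is their sum weighted by the multiplicities $m_j$. Let $n_i$ be the valencies, $E_j$ the primitive idempotents, and $v=|\pp|$. Then
\begin{equation}\label{Eq:Orth}
 E_j=\frac{m_j}v\sum_i\frac{p_i(j)}{n_i}A_i,\qquad
 \sum_i\frac{p_i(j)p_i(k)}{n_i}=\frac v{m_j}[j=k].
\end{equation}

\begin{res}[Bannai--Muzychuk criterion, see \cite{Bannai}]\label{Res:Fusion}
Let $\ma$ be obtained from a scheme by merging non-identity relations. Call two characters of that scheme equivalent if they agree on $\RR[\ma]$. There are at least $|\ma|$ equivalence classes, with equality if and only if $\ma$ is a scheme. In that case the primitive idempotents of $\ma$ are the sums of the original ones over the equivalence classes.
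\end{res}

\section{The known invariant schemes}\label{Sec:Known}

For an elliptic or hyperbolic quadric, let $R_1$ consist of the pairs of anisotropic points spanning a tangent line. Let $R_2$ and $R_3$ consist of the pairs of equal quadratic type spanning a secant and a passant line, respectively. Let $R_4$ and $R_5$ be the corresponding sets of pairs of different types. The non-empty relations among $R_0,\dots,R_5$ form a scheme. This is \cite[Theorem 12.1.1]{BCN} for $q$ even and the main theorem of \cite{ADB} for $q$ odd.

Tangency defines a strongly regular graph for Hermitian varieties \cite[\S 3.1.6]{BVM}, and splitting off orthogonality gives a 3-class scheme \cite{ADB}. On one type of points of a parabolic quadric, tangency defines Wilbrink's strongly regular graph, and for $q=5$ orthogonality defines another one \cite[\S 3.1]{BVM}.

The character tables of the orbital schemes on one orbit of points were found in \cite{BHS,BSHW}, where it is observed that they are controlled by a low-dimensional case. Bannai \cite{Bannai} constructed fusions of such schemes. The closest classification that we know is that of the central Schur rings over $\mathrm{PSL}(2,q)$ by Humphries and Wagner \cite{HW}. It concerns one quadratic type of $\mq^+(3,q)$. In view of \cite{BHS,HW}, the main new content of Theorem~\ref{Thm:Main} is the setting of \cite{ADB}, where $q$ is odd and the isometries have two orbits on the points.

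More recently, Golubyatnikov \cite{Gol} and Smaldore \cite{Sma} studied Deza graphs that are unions of invariant relations. For odd $q$, vector counts like ours appear in \cite{ADB,Gol}.

\section{Invariant schemes from elliptic and hyperbolic quadrics}\label{Sec:Quad}

Let $n\ge3$ be odd, let $\eps=\pm1$, and let $\pp$ be the set of anisotropic points of $\mq^\eps(n,q)$. Put
\[ s=\eps q^{\frac{n-1}2},\qquad e=\gcd(2,q-1),\qquad v=|\pp|=s(qs-1). \]
Fix a set $\mn$ of representatives for the $e$ square classes of $\FF_q^*$. Each $X\in\pp$ has exactly $e$ coordinate vectors $x$ with $\kappa(x)\in\mn$. We always use these, and call $\kappa(x)$ the \emph{type} of $X$.

For $\delta=\pm1$, fix a line of sign $\delta$ and let $L_\delta$ be its set of anisotropic points. It has $(q-\delta)/e$ points of each type. A relation on $L_\delta$ is \emph{invariant} if the isometries of the line preserve it. By Witt's theorem, an invariant relation on pairs of distinct points of $L_\delta$ extends uniquely to an invariant relation on the pairs spanning a line of sign $\delta$. We call this its \emph{lift}.

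\begin{df}
Let $\mb_\delta$ be a partition of $L_\delta\times L_\delta$ into symmetric invariant relations, including the identity, such that equality of type is a union of relations. If $\mb_\delta$ is a scheme, we call it a \emph{line scheme}.

The \emph{gluing} $\mb_+*\mb_-$ consists of $R_0$, $R_1$, and the lifts of the non-identity relations of $\mb_+$ and $\mb_-$. If $q$ is odd and $R_4$ and $R_5$ are single relations of the gluing, then $\mb_+\circledast\mb_-$ is obtained by merging these two.
\end{df}

\subsection{Counting arguments}

For $\mu,\nu\in\mn$ and $a\in\FF_q$, let $1+\sigma(\mu,\nu,a)$ be the number of roots of $\mu T^2+aT+\nu$ in $\FF_q$.

\begin{lm}\label{Lm:Count}
Let $\kappa(x)=\mu$ and $\sigma=\sigma(\mu,\nu,a)$. Consider the vectors $z$ with $\kappa(z)=\nu$ and $B(x,z)=a$.
\begin{enumerate}
\item Let $x,y$ span a line of sign $\delta$. Let $z_1\in\langle x,y\rangle$ be determined by $B(x,z_1)=a$ and $B(y,z_1)=b$. The number of $z$ with $B(y,z)=b$ is $s(s-\delta)/q+\delta s[\kappa(z_1)=\nu]$.
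\item The number of $z$ in $\langle x,y\rangle$ is $1+\delta\sigma$. The total number of $z$ is $s^2+s\sigma$.
\item Let $r\in x^\perp$ be non-zero and singular. The number of $z$ with $B(r,z)=b$ is $s^2/q+s\sigma[b=0]$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Write $z=z_1+z_2$ with $z_2\in\langle x,y\rangle^\perp$, and apply Result~\ref{Res:Count} with $w=\delta s$.

(2) Let $z\in\langle x,y\rangle$. If $\sigma=0$, then $z$ is a uniquely determined multiple of $x$. Otherwise $x,z$ is a basis, which forces $\sigma=\delta$. In that case the solutions form a regular orbit of the stabiliser of $x$ in the isometry group of the line, which has order two. This gives $1+\delta\sigma$. Summing (1) over $b$ gives the total. The formula for the total also holds for $n=1$.

(3) The two linear conditions have $s^2$ solutions. If $b\ne0$, the translations $z\mapsto z+\lambda r$ show that $\kappa$ takes all values equally often on them. If $b=0$, apply (2) in $r^\perp/\langle r\rangle$, with $s/q$ in place of $s$, and multiply by $q$.
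\end{proof}

Let $\mc$ be the algebra of real invariant matrices on $\pp$. Let $\mc^\circ$ be the subspace of matrices
\[ M(X,Y)=F(\kappa(x),\kappa(y),B(x,y)), \]
where $F$ is even in its last argument. By Witt's theorem, these are the $M\in\mc$ with $M(X,X)=M(X,Y)$ for all $(X,Y)\in R_1$. So each $M\in\mc$ is uniquely $M^\circ+D$ with $M^\circ\in\mc^\circ$ and $D$ diagonal. The entries of $D$ depend only on the type, so we may also index $D$ by $L_\delta$ or $\mn$.

Let $M_\delta$ be the restriction of $M^\circ$ to $L_\delta$. Let $\overline M_\delta$ be the $e\times e$ matrix of row sums of the blocks of $M_\delta$, partitioned by type. Lemma~\ref{Lm:Count}(2) gives
\begin{equation}\label{Eq:Bar}
 \overline M_\delta(\mu,\nu)=\frac1e\sum_a\big(1+\delta\sigma(\mu,\nu,a)\big)F(\mu,\nu,a).
\end{equation}

\begin{lm}\label{Lm:Product}
Let $M,N\in\mc^\circ$ be given by $F,G$, and let $X,Y$ have types $\lambda,\mu$. Put
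\[ \alpha=\frac1{eq}\sum_{\nu,a,b}F(\lambda,\nu,a)G(\nu,\mu,b),\qquad
 \beta=\frac1e\sum_{\nu,a}F(\mu,\nu,a)G(\nu,\mu,a), \]
and define $\gamma$ like $\beta$, with an extra factor $\sigma(\mu,\nu,a)$ in the sum. Then
\[ (MN)(X,Y)=\begin{cases}
 s(s-\delta)\alpha+\delta s(M_\delta N_\delta)(X,Y)&\text{if $X,Y\in L_\delta$ are distinct,}\\
 s^2\alpha+s\gamma&\text{if }(X,Y)\in R_1,\\
 s^2\beta+s\gamma&\text{if }X=Y.
\end{cases} \]
Moreover, $(M_\delta N_\delta)(Y,Y)=\beta+\delta\gamma$ for $Y\in L_\delta$.
\end{lm}

\begin{proof}
Write each sum over points as $1/e$ times a sum over vectors $z$ with $\kappa(z)\in\mn$, and apply Lemma~\ref{Lm:Count}. For a tangent line take $y=x+r$, where $r$ spans the point of tangency.
\end{proof}

\subsection{The glued schemes and their eigenvalues}

Let $U_\delta\subseteq\RR^{L_\delta}$ consist of the vectors summing to zero on each type. For $M=M^\circ+D\in\mc$ define
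\[ \Theta(M)=D+\sum_\delta\frac{s(s+\delta)}2\overline M_\delta,\quad
 \Psi(M)=D+\sum_\delta\frac{s(1+\delta q)}{2q}\overline M_\delta,\quad
 \Phi_\delta(M)=(D+\delta sM_\delta)|_{U_\delta}, \]
and put
\[ f=q^2\frac{s^2-1}{q^2-1},\qquad f_\delta=\frac{(s+\delta)(qs-1)}{2(q-\delta)}. \]

\begin{lm}\label{Lm:Rep}
The maps $\Theta,\Psi,\Phi_+,\Phi_-$ are algebra homomorphisms, and
\begin{equation}\label{Eq:Trace}
 \Tr M=\Tr\Theta(M)+f\Tr\Psi(M)+\sum_\delta f_\delta\Tr\Phi_\delta(M).
\end{equation}
Their common kernel is zero.
\end{lm}

\begin{proof}
By \eqref{Eq:Bar}, the entries of $\Theta(M^\circ)$ are $\frac1e\sum_a(s^2+s\sigma)F$, and those of $\Psi(M^\circ)$ are $\frac1e\sum_a(s/q+s\sigma)F$. Thus $\Theta$ is the action of $\mc$ on the vectors that are constant on each type.

Fix a singular vector $r\neq0$, and let $\chi_\nu$ be the characteristic vector of the points of type $\nu$ in $r^\perp$. If $x\perp r$, then $(M^\circ\chi_\nu)(X)=\frac1e\sum_a(s^2/q+s\sigma)F$. Otherwise Lemma~\ref{Lm:Count}(1) applies with $y=r$ and $z_1\in\langle r\rangle$, and gives $\frac1e\sum_a(s^2/q-s/q)F$. The difference is the entry of $\Psi(M^\circ)$. Both $r^\perp$ and its complement contain points of each type. So $\Psi$ is the action of $\mc$ on the span of the $\chi_\nu$, modulo the vectors that are constant on each type.

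For $M,N\in\mc^\circ$, the diagonal part of $MN$ is $D=s^2(\beta-\alpha)$ by Lemma~\ref{Lm:Product}. The same lemma shows that every entry of
\[ D+\delta s(MN)_\delta-s^2M_\delta N_\delta \]
equals $s^2(\delta s-1)\alpha$. This depends only on the two types, so the matrix annihilates $U_\delta$. Products with diagonal matrices are clearly respected. Hence $\Phi_\delta$ is a homomorphism.

Let $d$ and $b$ be the sums of the diagonal entries of $D$ and $M^\circ$ over one point of each type. Then
\[ \Tr M=\frac ve(d+b),\qquad \Tr\Phi_\delta(M)=\frac{q-\delta}e(d+\delta sb)-d-\delta s\Tr\overline M_\delta. \]
Now \eqref{Eq:Trace} follows from the identities
\[ f_++f_-=f+1,\quad \sum_\delta(q-\delta)f_\delta=\sum_\delta\delta s(q-\delta)f_\delta=v,\quad
 \frac{s+\delta}2+f\frac{1+\delta q}{2q}=\delta f_\delta. \]
If $M$ lies in all four kernels, then $\Tr(MM^\top)=0$ by \eqref{Eq:Trace}, so $M=0$.
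\end{proof}

\begin{thm}\label{Thm:Glue}
The partition $\mb_+*\mb_-$ is a scheme if and only if $\mb_+$ and $\mb_-$ are line schemes. The same holds for $\mb_+\circledast\mb_-$ when it is defined. The eigenvalues and multiplicities of $\mb_+*\mb_-$ are given in Table~\ref{Tab}.
\end{thm}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l||c|c|c||c}
 & $R_0$ & $R_1$ & lift of $S\in\mb_\delta$ & multiplicity\\ \hline\hline
$\theta$ & 1 & $s^2-1$ & $\frac12s(s+\delta)k$ & 1\\
$\theta'$ ($q$ odd) & 1 & $s^2-1$ & $\frac12s(s+\delta)\tau k$ & 1\\
$\psi$ & 1 & $s/q-1$ & $\frac s{2q}(1+\delta q)k$ & $f$\\
$\psi'$ ($q$ odd) & 1 & $s/q-1$ & $\frac s{2q}(1+\delta q)\tau k$ & $f$\\
$W\subseteq U_+$ & 1 & $s-1$ & $[\delta=1]\,s\,p_S(W)$ & $f_+\dim W$\\
$W\subseteq U_-$ & 1 & $-s-1$ & $-[\delta=-1]\,s\,p_S(W)$ & $f_-\dim W$
\end{tabular}
\caption{Here $S$ has valency $k$, and $\tau=1$ or $-1$ according as $S$ joins equal or different types. There is one row for each eigenspace $W\subseteq U_\pm$ of $\mb_\pm$, and $p_S(W)$ is the eigenvalue of $S$ on $W$.}
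\label{Tab}
\end{table}

\begin{proof}
The span of the gluing is $\RR I\oplus\{M\in\mc^\circ: M_\pm\in\RR[\mb_\pm]\}$. Take $M,N$ in the second summand. A lift is regular if and only if the original relation is, since degrees are multiplied by $s(s+\delta)/2$. So for both implications we may assume that all relations are regular. By \eqref{Eq:Bar}, $\alpha$ is an entry of $\frac e{4q}(\overline M_++\overline M_-)(\overline N_++\overline N_-)$, so it depends only on whether the two types agree. The matrices $M_\pm N_\pm$ have constant diagonal, so $\beta$ and $\gamma$ do not depend on the type.

By Lemma~\ref{Lm:Product}, $MN$ is therefore constant on $R_0$ and on $R_1$. It is constant on the lift of $S\in\mb_\delta$ if and only if $M_\delta N_\delta$ is constant on $S$. This proves the first claim. For $\circledast$, apply the same argument to products of relations within the types. Products involving the complete bipartite graph between the types are determined by regularity.

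Restricting the four homomorphisms of Lemma~\ref{Lm:Rep} to the gluing gives the characters in the table. By \eqref{Eq:Trace}, every character occurs there. The table has $|\mb_+|+|\mb_-|$ rows, which is the number of relations. So the rows are distinct, and \eqref{Eq:Trace} gives their multiplicities.
\end{proof}

The dual eigenvalues follow from \eqref{Eq:Orth}.

\subsection{The classification}

Now let $\ma$ be any non-trivial invariant scheme on $\pp$.

\begin{lm}\label{Lm:Split}
The set $R_1$ lies in a single relation of $\ma$. If $q$ is odd, then $(1,1)^\top$ and $(1,-1)^\top$ are eigenvectors of $\Theta(M)$ and $\Psi(M)$ for all $M\in\RR[\ma]$.
\end{lm}

\begin{proof}
If $q$ is even, $R_1$ is an orbital. Let $q$ be odd and take a non-identity relation $R$. For each type, let $t\in\{0,1\}$ record whether $R$ contains the tangent pairs of that type. Let $l_\delta$ be the number of neighbours of the same type that a point of that type has within $L_\delta$. By symmetry, the numbers of neighbours of the other type agree for the two types. Writing $\partial$ for the difference between the two types, regularity gives
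\[ (s^2-1)\,\partial t+s\,\tfrac{s+1}2\,\partial l_++s\,\tfrac{s-1}2\,\partial l_-=0. \]
Reduction modulo $q$ gives $\partial t=0$. Then $(s-1)/2$ divides $\partial l_+$, while $|\partial l_+|<(q-1)/2$. So $\partial l_+=\partial l_-=0$, which proves both claims.
\end{proof}

Thus $\Theta$ and $\Psi$ split into characters $\theta,\theta'$ and $\psi,\psi'$ of $\ma$. The primed ones belong to $(1,-1)^\top$ and exist only for odd $q$. By \eqref{Eq:Trace}, every other character is a constituent of $\Phi_+$ or $\Phi_-$.

Call a non-identity relation of $\ma$ \emph{ordinary} if it does not contain $R_1$. Let $A$ be its adjacency matrix, let $k_\delta$ be its valency on $L_\delta$, and put $k=k_++k_-$. Then $0<k\le2q-2$. If $q$ is even, then $|L_\delta|$ is odd and so $k_\delta$ is even. Hence for every $q$, the eigenvalues of $\Theta(A)/s$ and $\Phi_\pm(A)/s$ are algebraic integers. In contrast,
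\begin{equation}\label{Eq:Psi}
 \frac{\psi(A)}s=\frac{(q+1)k_+-(q-1)k_-}{2q}=\frac{(q+1)k}{2q}-k_-
\end{equation}
is an integer only if $q$ is odd and $k=q$.

\begin{lm}\label{Lm:SRG}
If $\psi(A)/s$ is an integer for every ordinary relation, then $q$ is odd and $\ma=\{R_0,\,R_1\cup R_2\cup R_3,\,R_4\cup R_5\}$.
\end{lm}

\begin{proof}
The numbers $k$ sum to at most $2q-2$ and all equal $q$. So there is exactly one ordinary relation, and it is a strongly regular graph. One restricted eigenvalue is $\psi(A)=sa$, where $a=(k_+-k_-+1)/2$. The valency is $\theta(A)=v/2+sa$. The other restricted eigenvalue is rational; call it $sb$.

Suppose that $b$ is not an integer. Then $sb$ belongs to $\psi'$ alone, so it has multiplicity $f$ and is a multiple of $s/q$. The equation $\Tr A=0$ becomes $v(1+2sa)/2=f(sa-sb)$. The right side is divisible by $qs$ and the left side is not. So $b$ is an integer.

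The matrix $(A-saI)(A-sbI)$ is a multiple of $J$. Comparing its diagonal with its row sums gives
\[ s(q+4ab)=1-2a-2b. \]
Restricted eigenvalues have non-positive product, so $c=-ab\ge0$. If $c\ge1$, then $|a+b|\le c-1$. With $g=|q-4c|\ge1$ we get $qg\le2c-1<(q+g)/2$, which is impossible. If $b=0$, then $|qs|=|k_+-k_-|\le q$, which is also impossible.

So $a=0$, the valency is $v/2$, and $sb=-v/2$. The graph is therefore complete bipartite, and $-v/2$ is a simple eigenvalue. As $f,f_+,f_->1$, this eigenvalue belongs to $\theta'$. Hence the two sides are the two types.
\end{proof}

\begin{thm}\label{Thm:Main}
Let $n\ge3$ be odd, $q$ any prime power, and $\eps=\pm1$. The invariant schemes on the anisotropic points of $\mq^\eps(n,q)$ are exactly the following:
\begin{enumerate}
\item the trivial scheme;
\item the gluings $\mb_+*\mb_-$ of two line schemes;
\item for $q$ odd, the schemes $\mb_+\circledast\mb_-$, where in both line schemes the pairs of different types form one relation;
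\item for $q$ odd, the scheme $\{R_0,\,R_1\cup R_2\cup R_3,\,R_4\cup R_5\}$;
\item for $\mq^+(3,3)$, the scheme $\{R_0,\,R_3,\,R_1\cup R_4\cup R_5\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $A_i$ for the adjacency matrix of $R_i$. For odd $q$, Lemma~\ref{Lm:Product} shows that $A_3^2$ takes the value $\frac{s(q-1)}{8q}\big(s(q-1)-2q\big)$ on $R_1$. This vanishes exactly when $s=q=3$. In that case $R_2$ is empty, so $R_0\cup R_3$ is an equivalence relation with classes of equal size, and (5) is a scheme. By Theorem~\ref{Thm:Glue}, everything on the list is a scheme.

Conversely, by Lemma~\ref{Lm:SRG} we may assume that $\psi(A)/s$ is not an integer for some ordinary relation. Then $\psi$ is not a constituent of $\Theta$ or $\Phi_\pm$. So these maps annihilate the primitive idempotent $E$ of $\ma$ belonging to $\psi$. Moreover, $\Psi(E)=I$ if $q$ is odd and $\psi=\psi'$, and $\Psi(E)=J/e$ otherwise.

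Let $K\in\mc$ have entry $q(s^2-1)$ on $R_0$, entry $s-q$ on $R_1$, and entry
\[ c_\delta=(1+\delta q)(s-\delta)=s-q+\delta(qs-1) \]
on pairs spanning a line of sign $\delta$. The three off-diagonal values are distinct, and $c_\pm\ne0$. For $K$ we have $D=vI$ and $K_\delta=c_\delta J-\delta(qs-1)I$. Substitution gives
\[ \Theta(K)=0,\qquad\Phi_\pm(K)=0,\qquad\Psi(K)=\frac{v(q^2-1)}{eq}J. \]
Let $K'$ be obtained from $K$ by replacing the entries between different types by zero. The same formulas hold for $K'$, with $I$ in place of the last $J$. By Lemma~\ref{Lm:Rep}, $E$ is a multiple of $K$ or of $K'$.

Suppose that $E$ is a multiple of $K$. Then $R_1$, $R_2\cup R_4$ and $R_3\cup R_5$ are unions of relations. By Lemma~\ref{Lm:Product}, $(I+A_1)^2$ is positive exactly on the pairs of equal type. Together with Lemma~\ref{Lm:Split}, this shows that $\ma$ is a gluing. By Theorem~\ref{Thm:Glue} we are in case (2).

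Otherwise $q$ is odd, $\psi=\psi'$, and $K'\in\RR[\ma]$. So $R_2$ and $R_3$ are unions of relations. A relation contained in $R_4\cup R_5$ satisfies $\psi'(A)=-\psi(A)$, and hence $(q+1)k_+=(q-1)k_-$ by \eqref{Eq:Psi}. As $k_\delta\le(q-\delta)/2$ and these two bounds are coprime, equality holds in both. So such a relation equals $R_4\cup R_5$.

If $R_1$ is a relation of $\ma$, Theorem~\ref{Thm:Glue} now puts us in case (3). If not, then $R_1\cup R_4\cup R_5$ is a single relation. Since $A_3^2$ vanishes on $R_4\cup R_5$, it vanishes on $R_1$, so $s=q=3$. Then $R_3$ has valency one on $L_-$ and cannot be split. This is case (5).
\end{proof}

\begin{rmk}
A line of sign $\delta$ is isometric to $\FF_q\times\FF_q$ or $\FF_{q^2}$ with its norm form. This identifies $L_\delta$ with a cyclic group $Z$ of order $q-\delta$. Similarities act by $t\mapsto gt^{\pm1}$, and the types are the cosets of the subgroup $Z^2$ of squares.
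\begin{enumerate}
\item The line schemes preserved by all similarities are the symmetric Schur rings over $Z$ in which $Z^2$ is a union of basic sets. Schur rings over cyclic groups were classified by Leung and Man \cite{LM}. With $\kappa=\det$ on $2\times2$ matrices, Theorem~\ref{Thm:Main} thus gives all central Schur rings, or supercharacter theories, of $\mathrm{PGL}(2,q)$.
\item The span of the subgroups $1$, $Z^2$ and $Z$ gives the scheme of \cite{ADB}. Any larger lattice of subgroups gives a refinement. For example, adding the subgroup of order two on both lines separates orthogonal from non-orthogonal pairs. This yields a 7-class scheme for every odd $q\ge7$.
\end{enumerate}
\end{rmk}

\section{Invariant schemes from Hermitian varieties}\label{Sec:Herm}

Let $\pp$ be the set of anisotropic points of $\mh(n,q^2)$, $n\ge2$, and put $w=(-q)^{n-1}$. Each point has $q+1$ vectors with $\kappa(x)=1$. The orbital of a pair of distinct points is determined by $d(X,Y)=B(x,y)^{q+1}\in\FF_q$. The value $1$ gives the tangency relation $R_1$, and the value $0$ gives orthogonality.

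Let $L$ be the set of $q(q-1)$ anisotropic points on a secant line, and let $\ml$ be its orbital scheme. It has one relation for each $d\in\FF_q$, of valency $1$ if $d\in\{0,1\}$ and $q+1$ otherwise. Lifts are defined as before.

\begin{thm}\label{Thm:Herm}
The non-trivial invariant schemes on $\pp$ are exactly the partitions consisting of $R_0$, $R_1$, and the lifts of the non-identity relations of a fusion scheme of $\ml$. If $S$ has valency $k$ on $L$, then the eigenvalues of its lift are $\frac{w(qw+1)}{q+1}k$, $\frac wqk$, and $w$ times the eigenvalues of $S$ on $\mathbf 1^\perp$.
\end{thm}

\begin{proof}
For $a\in\FF_{q^2}$ put $\sigma(a)=1-q[a^{q+1}=1]$. We count the vectors with $\kappa(z)=1$ and $B(x,z)=a$ as in Lemma~\ref{Lm:Count}. Apply Result~\ref{Res:Count} in $\langle x,y\rangle^\perp$, in $x^\perp$, and in $\langle x,r\rangle^\perp/\langle r\rangle$. The three counts become
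\[ \frac{w(w-1)}q+w[\kappa(z_1)=1],\qquad qw^2+w\sigma,\qquad \frac{w^2}q+w\sigma[b=0], \]
and the count within a secant line is $q+\sigma$.

Take matrices $M=F(B(x,y))$ and $N=G(B(x,y))$, where $F$ and $G$ depend only on the norm. The formulas of Lemma~\ref{Lm:Product} then hold with $s=w$, $\delta=1$ and
\[ \alpha=\frac{\sum F\sum G}{q(q+1)},\qquad\beta=\frac{q\sum FG}{q+1},\qquad\gamma=\frac{\sum\sigma FG}{q+1}. \]
As $R_0$ and $R_1$ are orbitals, an invariant partition having both as relations is a scheme if and only if its restriction to $L$ is. In particular, $\langle I,A_1,J\rangle$ is an algebra.

The proof of Lemma~\ref{Lm:Rep} gives unital homomorphisms of the algebra of invariant matrices with
\[ \Theta(M)=\frac{\sum(qw^2+w\sigma)F}{q+1},\qquad\Psi(M)=\frac{\sum(w/q+w\sigma)F}{q+1},\qquad\Phi(M)=wM_L|_{\mathbf 1^\perp}. \]
On a lift they give the stated eigenvalues. On $I+A_1$ they take the distinct values $w(qw+1-q)$, $w(1/q+1-q)$ and $w$. Since $\Phi$ has $q-1$ distinct constituents, we have found all $q+1$ characters of the orbital scheme. The idempotent $E$ of $\Psi$ is one of the two non-trivial primitive idempotents of $\langle I,A_1,J\rangle$. So it takes one value on tangent pairs and a different value on secant pairs.

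A non-trivial invariant scheme has a non-identity relation disjoint from $R_1$. If this relation comprises $j$ values of $d$, then $0<j<q$ and $k\equiv j\pmod q$. So $\Psi$ is the only character whose value on it is not $w$ times an algebraic integer. Hence $E$ lies in the Bose--Mesner algebra, and $R_1$ is a relation.
\end{proof}

\section{Fields of prime order}\label{Sec:Prime}

\begin{thm}\label{Thm:Prime}
Let $p$ be an odd prime.
\begin{enumerate}
\item On the anisotropic points of one type of $\mq(n,p)$, $n\ge4$ even, the invariant schemes are the trivial scheme, the 2-class tangency scheme, the orbital scheme, and for $p=5$ the 2-class orthogonality scheme.
\item On the anisotropic points of $\mh(n,p^2)$, $n\ge2$, the invariant schemes are
\begin{itemize}
\item the trivial scheme, the 2-class tangency scheme, and the orbital scheme,
\item the 3-class scheme given by tangency and orthogonality,
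\item the scheme obtained by merging the orbitals $d$ and $1-d$ for all $d\notin\{0,1\}$,
\item for $p=7$, the scheme obtained by merging only the orbitals $d=2$ and $d=6$.
\end{itemize}
\end{enumerate}
\end{thm}

For $p=3$ some entries coincide. The statement is then immediate from Theorem~\ref{Thm:Herm}, as $\ml$ and the parabolic orbital scheme have two classes. From now on $p=2h+1\ge5$. We express the characters through character sums, and study them modulo $p$ and modulo $2$.

\subsection{The characters}

Let $\mathfrak p$ be a prime above $p$ in the field of $(p^2-1)$th roots of unity. It is unramified, with residue field $\FF_{p^2}$. Let $\omega$ be the character of $\FF_{p^2}^*$ with $\omega(t)\equiv t\pmod{\mathfrak p}$, and let $T_\delta\le\FF_{p^2}^*$ have order $p-\delta$. For $0\le j\le h$ and $a\in\FF_p$ put
\[ \phi_j^\delta(a)=\delta\sum_{t\in T_\delta}\omega(t)^j\,\eta(t+t^{-1}-a). \]
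Up to normalisation these are the Legendre and Soto-Andrade sums, whose role as spherical functions is well known, see \cite{Kable}. We prove the properties we need in order to fix the normalisation. Write $\Delta=a^2+b^2+c^2-abc-4$.

\begin{lm}\label{Lm:Sums}
Let $\phi=\phi_j^\delta$ and $\pi=(-1)^{h-j}$.
\begin{enumerate}
\item We have $\sum_a\phi(a)=0$ and $\phi(-a)=\pi\phi(a)$. Also $\phi_0^+=\phi_0^-=:\phi_0$, and $\phi_h^+(a)=p[a=\pm2]-2$.
\item If $\phi\ne\phi_h^+$, then $\phi(2)=-1$. Moreover, $\sum_a\phi(a)^2$ is $p(p-2-\delta)$ for $j>0$ and $p(p-2)-1$ for $j=0$.
\item If $\phi\ne\phi_h^+$, then $\phi(a)\equiv P_j(a)\pmod{\mathfrak p}$ for a polynomial $P_j$ over $\FF_p$ of degree $h-j$, independent of $\delta$.
\item For $a,b\ne\pm2$,
\[ \phi(a)\phi(b)=\sum_c\eta(\Delta)\phi(c)+p[a=b]+\pi p[a=-b]-2(\phi(2)+1). \]
\end{enumerate}
\end{lm}

\begin{proof}
Write $\phi(a)=\sum_yg(y)\eta(y-a)$, where $g(y)=\delta\sum_{t+1/t=y}\omega(t)^j$. For $j=0$ we have $g(y)=\delta+\eta(y^2-4)$, and the constant contributes nothing. Also $\phi_h^+(a)=\sum_{t\ne0}\eta(t^2-at+1)$. Together with the substitution $t\mapsto-t$, this gives (1).

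For $t\ne1$, the number $\delta\eta(t+t^{-1}-2)$ is the quadratic character of $T_\delta$ at $t$. This gives $\phi(2)$. Furthermore $\sum\phi^2=p\sum g^2-(\sum g)^2$, and for $j>0$ we have $\sum g=0$ and $\sum g^2=p-\delta-2$. This proves (2).

For (3), use $\eta(x)\equiv x^h$. Only the constant term of $t^j(t+t^{-1}-a)^h$ survives summation over $T_\delta$. So $P_j(a)$ is minus that term, and its leading coefficient is $\pm\binom hj$.

For (4) we use a substitution of the kind studied in \cite{Williams}. Put $g_a(t)=\eta(t+t^{-1}-a)$ and $y=t+t^{-1}$. Since $\eta(x)\eta(x')=\sum_\mu\eta(\mu)[x=\mu x']$, convolution on $T_\delta$ gives $(g_a*g_b)(t)=\sum_\mu\eta(\mu)r(\mu)$. Here $r(\mu)$ counts the roots $z\in T_\delta$ of
\[ (1-\mu t^{-1})z^2-(a-\mu b)z+(1-\mu t). \]
The discriminant is $Q(\mu)=(a-\mu b)^2-4(1-\mu y+\mu^2)$. If $\mu\neq t^{\pm1}$, then $r(\mu)=1+\delta\eta(Q(\mu))$. If $\mu=t^{\pm1}\ne\pm1$, which requires $\delta=1$, this must be decreased by $1$. If $\mu=t=\pm1$, it must be increased by $p[a=tb]-1-\delta$.

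For $\mu\ne0$ write $Q(\mu)=4\mu(y-c)$. This says $(b^2-4)\mu^2+(4c-2ab)\mu+a^2-4=0$, so each $c$ arises from $1+\eta(\Delta)$ values of $\mu$. Hence
\[ (g_a*g_b)(t)=\delta\sum_c\eta(\Delta)g_c(t)-2[\delta=1]\eta(t)+p[t=\pm1,\ a=tb]\eta(t). \]
Multiply by $\omega(t)^j$ and sum over $t$.
\end{proof}

In particular, the sums are pairwise distinct apart from $\phi_0^+=\phi_0^-$. We call $\phi$ \emph{even} or \emph{odd} according as $\pi=1$ or $\pi=-1$.

In $\ml$, let $A_c$ now be the adjacency matrix of the relation $4d-2=c$. In the parabolic case, scale $\kappa$ so that the chosen points have vectors with $\kappa(x)=1$, and put
\[ M_c(X,Y)=[B(x,y)=c]+[B(x,y)=-c],\qquad u=\eps p^{n/2-1}, \]
where $\eps$ is the sign of $X^\perp$. We also allow $n=2$ and $u=1$. This is the orbital scheme $\me$ on the $p(p+1)/2$ external points of a conic.

\begin{lm}\label{Lm:Chars}
The non-trivial characters of $\ml$ are $A_c\mapsto-\phi(c)$ for $\phi\ne\phi_h^+$. The multiplicity is $p$ for $\phi_0$, and $p+\delta$ for $\phi_j^\delta$ with $j>0$. The non-trivial characters of the parabolic orbital scheme are $M_c\mapsto u\phi(c)$ for $\phi$ even.
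\end{lm}

\begin{proof}
In $\ml$ we have $A_2=I$ and $A_{-2}A_a=A_{-a}$. Let $a,b,c\ne\pm2$, and let $X=\langle(1,0)\rangle$ and $Y$ be in relation $c$. The points $Z$ in relation $a$ to $X$ are parametrised by $\xi=y_0z_0^py_1^pz_1$, which runs through the elements of norm $(4-a^2)(4-c^2)/256$. The point $Z$ is in relation $b$ to $Y$ if and only if $\xi$ has trace $(2b-ac)/8$. This has $1-\eta(\Delta)$ solutions. Thus
\[ A_aA_b=\sum_{c\in\FF_p}(1-\eta(\Delta))A_c+p[a=b]I+p[a=-b]A_{-2}. \]

In the parabolic case, let $a,b\ne\pm2$ and $c=B(x,y)$. We count the $z$ with $\kappa(z)=1$, $B(x,z)=a$ and $B(y,z)=b$. If $c\ne\pm2$, the component of $z$ in $\langle x,y\rangle^\perp$ has $\kappa$-value $\Delta/(c^2-4)$. The count is then $u^2+u\eta(\Delta)$, where the sign in Result~\ref{Res:Count} is found by counting the singular vectors of $x^\perp$. If $c=\pm2$ and $X\ne Y$, the argument of Lemma~\ref{Lm:Count}(3) gives $u^2-u[a=\pm b]$. If $y=\pm x$, the count is $(pu^2-u)[a=\pm b]$. In the last two formulas the signs correspond. Thus
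\[ M_aM_b=2u^2J+u\sum_c\eta(\Delta)M_c-2uM_2+u^2\big(p[a=b]+p[a=-b]-2\big)I. \]
The matrices $M_a$ with $a\neq\pm2$ span the algebra together with $I$ and $J$.

By Lemma~\ref{Lm:Sums}, the stated maps annihilate $J$ and respect these products. Their numbers are $p-1$ and $h+1$, so the lists are complete. The multiplicities follow from \eqref{Eq:Orth} and Lemma~\ref{Lm:Sums}(2).
\end{proof}

By Result~\ref{Res:Fusion}, the parabolic fusion schemes do not depend on $u$. By Theorem~\ref{Thm:Herm}, it therefore suffices to classify the fusion schemes of $\me$ and $\ml$.

Fix such a fusion scheme $\ma$. It is given by a partition of $\FF_p$ into \emph{parts}. For $\me$ the parts are closed under negation, and for $\ml$ the set $\{2\}$ is a part. Result~\ref{Res:Fusion} partitions the relevant sums $\phi$ into equivalence classes, which we call \emph{cells}. The cells determine $\ma$. A cell $K$ is \emph{balanced} if $\phi_j^+\in K\iff\phi_j^-\in K$ for all $0<j<h$.

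The proof of the first statement below is in the spirit of the theory of blocks of defect one; compare \cite{HH}.

\begin{lm}\label{Lm:Cells}
\begin{enumerate}
\item The cell of $\phi_h^-$ is balanced.
\item Let $K$ be a balanced cell with $|K|\ge2$ that contains some $\phi_j^-$ with $j>0$. Then $K$ contains all sums of the same parity, except possibly $\phi_0$ and $\phi_h^+$.
\item If $K\setminus\{\phi_h^+\}=\{\phi_j^+,\phi_j^-\}$ for a cell $K$ and $0<j<h$, then $(p,j)$ is $(5,1)$ or $(7,2)$. In both cases the two sums are odd.
\end{enumerate}
\end{lm}

\begin{proof}
(1) We claim that no three distinct characters $j,k,l$ of $\ma$ are congruent modulo $\mathfrak p$. With $v$ the number of points, \eqref{Eq:Orth} gives
\[ \sum_i\frac{(p_i(j)-p_i(k))(p_i(j)-p_i(l))}{n_i}=\frac v{m_j}. \]
If all valencies are prime to $p$, the left side would be divisible by $\mathfrak p^2$. This is impossible, since $p^2\nmid v$.

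For $\ml$, a part $C$ has valency congruent to $|C|$, which is non-zero modulo $p$. For $\me$, every $M_c$ has row sum congruent to $-1$. So a part $C$ has valency congruent to $-|C|/2-[2\in C]$. This vanishes only if $2\in C$ and $|C|=p-2$. Then $\ma$ has just three characters, and its other part is some $\{\pm a\}$. On that part the trivial character and $\phi_h^+$ take the incongruent values $p-1$ and $-2$. This proves the claim.

Since $P_h=-1$, the character of $\phi_h^-$ is congruent to the trivial one. If its cell contained only one of $\phi_j^\pm$, the other would give a third congruent character by Lemma~\ref{Lm:Sums}(3).

(2) The fields of $(p-1)$th and $(p+1)$th roots of unity intersect in $\mathbb Q$. So a cell containing a pair $\phi_i^\pm$, or one of the rational sums $\phi_0$ and $\phi_h^+$, has rational eigenvalues. It is therefore Galois stable: membership of $\phi_i^\delta$ depends only on $\delta$ and $\gcd(i,p-\delta)$. This applies to $K$.

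For $0<i<h$ and $i'=\gcd(i,p-1)$, membership of $K$ is now the same for
\[ \phi_i^-,\quad\phi_i^+,\quad\phi_{i'}^+,\quad\phi_{i'}^-,\quad\phi^-_{\gcd(i,2)}. \]
It is also the same for $\phi_h^-$ and $\phi^-_{\gcd(h,2)}$. This proves (2).

(3) The cell is Galois stable. So $j$ divides both $p-1$ and $p+1$, and both quotients lie in $\{3,4,6\}$.
\end{proof}

\subsection{The parabolic case}

Let $\ma$ be a fusion scheme of $\me$. For $p=5$, the values of $\phi_0,\phi_2^-,\phi_2^+$ at $(0,1,2)$ are $(-2,2,-1)$, $(4,-1,-1)$ and $(-2,-2,3)$. Result~\ref{Res:Fusion} then gives the stated list. Let $p\ge7$, and let $K$ be the cell of $\phi_h^-$.

\medskip\noindent\emph{Case 1: $|K|\ge2$.}
By Lemma~\ref{Lm:Cells}, only $\phi_0$ and $\phi_h^+$ can lie outside $K$. If neither does, $\ma$ is trivial. If only $\phi_h^+$ does, $\ma$ is the tangency scheme.

Otherwise $h$ is even and $\phi_0\notin K$. Either there are two parts, or there are three and $\ma$ refines the tangency scheme. So at most two parts meet $\FF_p\setminus\{\pm2\}$. On this set $\phi_h^+$ is constant, so the idempotent of the cell of $\phi_0$ shows that $\phi_0$ takes at most two values there. As $\deg P_0=h$, it takes a value $a$ exactly $h$ times and a value $b$ exactly $h-1$ times. Lemma~\ref{Lm:Sums} gives
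\[ ha+(h-1)b=2,\qquad ha^2+(h-1)b^2=4h^2-4. \]
Hence $(h-1)(a-b)^2=4(2h^2-h-2)$, so $h-1$ divides $4$. As $h$ is even, $p=5$, a contradiction.

\medskip\noindent\emph{Case 2: $K=\{\phi_h^-\}$.}
By \eqref{Eq:Orth}, the off-diagonal entries of the idempotent of $\phi_h^-$ are proportional to $\phi_h^-(c)$, also for $c=\pm2$. So $\phi_h^-$ is constant on the parts. Use $\eta(x)\equiv1-[x=0]\pmod2$, and $\omega(t)^h=\pm\omega(t)^{-1}$ on $T_-$. Modulo $2$ we find
\[ \phi_h^-(a)\equiv\begin{cases}
 \omega(t)+\omega(t)^{-1}&\text{if $a=t+t^{-1}$ with }t\in T_-\setminus\{\pm1\},\\
 -1&\text{if }a=\pm2,\\
 0&\text{otherwise.}\end{cases} \]

Let $\xi,\zeta$ be roots of unity with $\xi^4\ne1$ and $\xi+\xi^{-1}\equiv\zeta+\zeta^{-1}\pmod2$. We claim that $\zeta=\pm\xi^{\pm1}$. Indeed, $2$ divides $(1-\xi\zeta)(1-\xi/\zeta)$. For a root of unity $\rho\ne\pm1$, the $2$-adic valuation of $1-\rho$ is at most $1/2$, with equality only if $\rho$ has order $4$. If $\xi\zeta$ and $\xi/\zeta$ both had order $4$, then $\xi^4=1$.

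The values $-1$ and $0$ are $\zeta+\zeta^{-1}$ for $\zeta$ of order $3$ and $4$. Let $S$ consist of $\pm2$ and the non-zero $a$ with $\eta(a^2-4)=-1$, so $|S|\ge h+1$. By the claim, $\{\pm a\}$ is a part for each $a\in S$, except that $\{\pm1,\pm2\}$ may be a part when $3\mid p+1$.

Two sums in one cell, both different from $\phi_h^+$, are even and agree at $2$. So in either case they agree on $S$. Their polynomials $P_j$ coincide, and by Lemma~\ref{Lm:Cells}(3) the sums are equal.

Suppose that $\phi_h^+$ shares its cell with another sum $\phi$. They differ at $2$, so $\{\pm1,\pm2\}$ is a part and $\phi(1)=p-3$. Then $p\ge11$, and $2(p-3)^2>p(p-1)$ contradicts Lemma~\ref{Lm:Sums}(2). So all cells are singletons, and $\ma$ is the orbital scheme. This proves Theorem~\ref{Thm:Prime}(1).

\subsection{The Hermitian case}

Let $\ma$ be a non-trivial fusion scheme of $\ml$. We first show that $\{-2\}$ is a part. By Lemma~\ref{Lm:Sums}(2), $|\phi(a)|<p+1$. So by \eqref{Eq:Orth}, the entry of the idempotent $E_\phi$ at $-2$ is larger in absolute value than its entries at $a\ne\pm2$. This settles the case where some cell is a singleton.

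Otherwise, by Lemma~\ref{Lm:Cells}, the cell of $\phi_h^-$ differs from the set of even sums by at most $\phi_0$. So $\RR[\ma]$ contains $\frac12(I+A_{-2})+cE_{\phi_0}$ for some $c\in\{0,\pm1\}$. Its entry at $-2$ is at least $\frac12-\frac1{p-1}\ge\frac1{p-1}$, and its entries at $a\ne\pm2$ are less than $\frac1{p-1}$. Again $\{-2\}$ is a part.

It follows that negation permutes the parts, and that each cell has a single parity. Let $r$ be the number of sets $C\cup-C$, with $C$ a part. Then $(I+A_{-2})\RR[\ma]$ has dimension $r$, so there are $r-1$ even cells. By Result~\ref{Res:Fusion}, the sets $C\cup-C$ define a fusion scheme of $\me$ in which $\{\pm2\}$ is a part. By the parabolic case, this is the tangency scheme or the orbital scheme.

In the first case, the part containing $0$ is closed under negation, so it equals $\FF_p\setminus\{\pm2\}$. This lifts to the 3-class scheme.

In the second case, each part is of the form $\{a\}$ or $\{\pm a\}$, and the even cells are singletons. If there is only one odd cell, then $\RR[\ma]=\RR I+(I+A_{-2})\RR[\ml]$. This is indeed an algebra, and it merges $d$ with $1-d$ for all $d\notin\{0,1\}$. So assume that there are at least two odd cells. Let $S$ be the union of the singleton parts.

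Suppose that $|S|\le h$, and let $K$ be an odd cell. The function $\sum_{\phi\in K}m_\phi\phi$ is odd and constant on the parts, so it has more than $h$ zeros. This excludes $K=\{\phi_0\}$, as $\deg P_0=h$. The $P_j$ have distinct degrees and $m_{\phi_j^\delta}\equiv\delta\pmod p$ for $j>0$, so reduction modulo $\mathfrak p$ also shows that $K$ is balanced. By Lemma~\ref{Lm:Cells}(2) there is then only one odd cell, a contradiction.

So $|S|>h$, and sums in one cell have the same index $j$. By Lemma~\ref{Lm:Cells}(3), either $\ma=\ml$, or $p=7$ and the only non-singleton cell is $\{\phi_2^+,\phi_2^-\}$. (For $p=5$, the pair $\phi_1^\pm$ would be the only odd cell.)

For $p=7$ we have $\phi_2^+(3)=\phi_2^-(3)=2$. So these two odd sums agree outside $\{\pm1\}$. By Result~\ref{Res:Fusion}, merging $c=1$ and $c=-1$ gives a scheme with exactly these cells. These values correspond to $d=6$ and $d=2$. Together with Theorem~\ref{Thm:Herm}, this proves Theorem~\ref{Thm:Prime}(2).

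\begin{rmk}
Primality is used in Lemma~\ref{Lm:Sums}(3) and Lemma~\ref{Lm:Cells}(1). Over other fields there are more schemes, since field automorphisms give fusions. Further examples on conics are known for $q=9$ \cite{Gol} and in characteristic two \cite{HX}. We leave the determination of all fusions of $\ml$ and $\me$ for non-prime $q$ open.
\end{rmk}

\end{document}
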